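\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\X{\mathcal{X}}
\def\T{\mathcal{T}}
\def\OK{\mathcal{O}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title[Valuations from the boundary of outer space]{Valuations on $SL_2(\C)$ free group character varieties from the boundary of outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manon embedded the cone over outer space in the Berkovich analytification of the character variety $\X(F_g,SL_2(\C))$, in such a way that traces evaluate to lengths. We carry this map to the boundary of outer space. We show that the length functions of nonnegative valuations are exactly those of very small $F_g$-trees, and that every such tree with trivial arc stabilizers has a largest valuation. Then we show that Manon's map remains an embedding when all recurrent ergodic trees are adjoined. These include the attracting trees of fully irreducible automorphisms. Finally, we decide whether the embedding extends to the entire closure of outer space. It does for $g=2$, while for $g\geq 3$ no continuous choice of valuations exists.
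\end{abstract}

\maketitle

\section{Introduction}

Morgan and Shalen \cite{MS} attach an action on an $\R$-tree to every valuation on an $SL_2(\C)$ character variety. For the free group $F_g$, Manon \cite{Ma} goes in the opposite direction. He attaches a valuation to every free simplicial action, and proves that this embeds Culler and Vogtmann's outer space \cite{CV} in a space of valuations. Many of the trees which govern the dynamics of $Out(F_g)$ are not simplicial, and lie in the boundary of outer space. In this paper we extend Manon's theorem to boundary trees, and we determine the ranks in which it extends to all of them.

Fix $g\geq2$. Let $\X=\X(F_g,SL_2(\C))$, let $R=\C[\X]$, and let $\tau_w\in R$ be the trace of $w\in F_g$. The analytification $\X^{an}$ is the set of functions $v:R\to\R\cup\{-\infty\}$ with
\[
v(fh)=v(f)+v(h),\quad v(f+h)\leq\max\{v(f),v(h)\},\quad v(\C^*)=0,\quad v(0)=-\infty,
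\]
under the topology of pointwise convergence. We call $v$ a \emph{valuation} if $v(f)>-\infty$ for all $f\neq0$, and \emph{nonnegative} if $v(f)\geq0$ for all $f\neq0$. The length function of $v\in\X^{an}$ is $\ell_v(w)=\max\{0,v(\tau_w)\}$.

We identify a minimal $F_g$-tree $T$ with its translation length function $\ell_T\in\R^{F_g}$, and we write $T\leq T'$ when $\ell_T\leq\ell_{T'}$. The cone over outer space $\hat O(g)$ consists of the free simplicial trees, or equivalently the marked metric graphs. Its closure $\bar O(g)\subset\R^{F_g}$ consists of the very small trees, including the trivial tree $0$. Manon's theorem \cite[Theorem 1.1]{Ma} provides an embedding $\Sigma:\hat O(g)\to\X^{an}$ with $\Sigma(T)(\tau_w)=\ell_T(w)$.

For a \emph{multiword} $W=(w_1,\ldots,w_k)$, $k\geq 0$, put $\tau_W=\prod\tau_{w_i}$ and $\ell_T(W)=\sum\ell_T(w_i)$. The functions $\tau_W$ span $R$, so for $T\in\bar O(g)$ and $f\in R$ we may define
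\begin{equation}\label{formula}
v_T(f)=\inf\Big\{\max_j\ell_T(W_j)\ \Big|\ f=\sum_jb_j\tau_{W_j},\ b_j\in\C\Big\}.
\end{equation}
Let $\T(g)\subset\bar O(g)$ be the set of trees with trivial arc stabilizers. It contains all free actions, all free splittings, and all very small trees with dense orbits. Our first result extends $\Sigma$ to this set.

\begin{theorem}\label{mainextension}
\leavevmode
\begin{enumerate}
\item The length functions of the nonnegative valuations on $R$ are exactly the points of $\bar O(g)$.
\item For $T\in\T(g)$, the function $v_T$ is a nonnegative valuation, and $v_T(\tau_w)=\ell_T(w)$ for all $w$. A point $v\in\X^{an}$ satisfies $v\leq v_T$ if and only if $\ell_v\leq\ell_T$. The map $T\mapsto v_T$ is an injective, $Out(F_g)$-equivariant extension $\Sigma:\T(g)\to\X^{an}$ of Manon's embedding.
\end{enumerate}
\end{theorem}

Once formula \eqref{formula} is in place, the second part follows quickly from Manon's work and an approximation theorem of Horbez \cite{Ho1}. Continuity is harder. Formula \eqref{formula} is upper semicontinuous in $T$, but cancellation among traces can make $v_S(f)$ much smaller than $v_T(f)$ for graphs $S$ arbitrarily close to $T$.

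Call a nonzero $T\in\T(g)$ \emph{ergodic} if every $T'\in\bar O(g)$ with $T'\leq T$ is a multiple of $T$. Call it \emph{recurrent} if it is the limit of graphs $U_n\geq T$ for which the ratio of the shortest loop length to the volume is bounded away from $0$. Related conditions on folding rays are studied by Namazi, Pettet and Reynolds \cite{NPR}. Let $\mathcal R(g)$ be the set of recurrent ergodic trees.

\begin{theorem}\label{maincontinuity}
The map $\Sigma:\T(g)\to\X^{an}$ is continuous at every point of $\mathcal R(g)$. Its restriction to $\hat O(g)\cup\mathcal R(g)$ is a topological embedding.
\end{theorem}

An automorphism $\varphi$ of $F_g$ acts on $R$ by $\varphi\tau_w=\tau_{\varphi(w)}$. Theorem \ref{maincontinuity} produces attracting eigenvaluations for this action, in the spirit of Favre and Jonsson \cite{FJ}.

\begin{corollary}\label{maindynamics}
Let $\varphi$ be fully irreducible, with stretch factor $\lambda$, attracting tree $T_+$ and repelling tree $T_-$. Then $T_+\in\mathcal R(g)$ and $v_{T_+}(\varphi f)=\lambda v_{T_+}(f)$. For every $T\in\T(g)$ which is not a multiple of $T_-$, there are $c_n>0$ such that $c_nv_T(\varphi^nf)\to v_{T_+}(f)$ for all $f\in R$.
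\end{corollary}

When $T$ is the rose with petals of length $1$, $v_T$ is the degree in the matrix entries of the generators. Hadari \cite{Ha} studies the exponential growth rate of the degree of $\varphi^n$. Corollary \ref{maindynamics} gives a limit for the normalized degree of each individual function $\varphi^nf$.

The statement one would most like to have is that $\Sigma$ extends to an embedding of all of $\bar O(g)$. Our last theorem settles this in every rank.

\begin{theorem}\label{mainclosure}
\leavevmode
\begin{enumerate}
\item If $g=2$, then $v_T$ is a valuation for every $T\in\bar O(2)$, and $T\mapsto v_T$ is an embedding $\bar O(2)\to\X^{an}$ with $v_T(\tau_w)=\ell_T(w)$.
\item If $g\geq3$, there is a simplicial tree $T\in\T(g)$ such that no continuous map $\sigma:\hat O(g)\cup\{T\}\to\X^{an}$ satisfies $\ell_{\sigma(S)}=\ell_S$ for all $S\in\hat O(g)$. There is also a tree $T'\in\bar O(g)$ for which $v_{T'}$ is not a valuation.
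\end{enumerate}
\end{theorem}

For $g\geq3$, therefore, the hypothesis on arc stabilizers cannot be dropped from Theorem \ref{mainextension}(2), and Theorem \ref{maincontinuity} does not hold on all of $\T(g)$. We do not determine the exact set of continuity points. In particular, we leave open whether $\Sigma$ is continuous at every tree with dense orbits.

The closest earlier results concern surfaces. For a closed surface, March\'e and Simon \cite{MSi} describe measured laminations as nonnegative valuations, and show that every nonnegative valuation is dominated by a lamination with the same length function. We use their commutator argument in the proof of Theorem \ref{mainextension}(1). Kim \cite{K} treats punctured surfaces, and so obtains valuations for those $F_g$-trees which are dual to measured laminations. Both papers use the basis of multicurves, which computes the valuations of all laminations on a surface at once. By Theorem \ref{mainclosure}(2), no basis of functions $\tau_W$ does this for outer space when $g\geq3$.

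In place of such a basis, the proof of Theorem \ref{maincontinuity} combines bounded cancellation with a Harnack inequality on the Berkovich line (see \cite{BR} for this potential theory). The idea of comparing a limit of potentials with a harmonic upper bound is borrowed from equidistribution arguments in complex dynamics, such as \cite{BS}. The counterexamples use J{\o}rgensen's Lie product $ab-ba$ (see \cite{Go}).

\tableofcontents

\section{Outer space and its closure}\label{outerspace}

In this section we fix notation for graphs, and we list the facts about $\bar O(g)$ which are used later.

\subsection{Graphs and turns}

Let $(\Gamma,\ell)\in\hat O(g)$ be a marked metric graph, and let $\vol(\Gamma)$ be the sum of its edge lengths. We write $\bar e$ for the reverse of an oriented edge $e$. A \emph{turn} is an unordered pair $\theta=\{d,d'\}$ of distinct oriented edges with the same initial vertex. A nontrivial $w\in F_g$ is represented by a cyclically reduced loop $e_1\cdots e_k$, which crosses the turns $\{\bar e_i,e_{i+1}\}$, $i\in\Z/k$. Let $m_\theta(w)$ be the number of times it crosses $\theta$, and let $m(w)=(m_\theta(w))_\theta$. We extend $m$ additively to multiwords, with $m(1)=0$. The \emph{crossing vector} of a multiword records how often its loops cross each unoriented edge.

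For $\varphi\in Aut(F_g)$, the tree $T\varphi$ is defined by $\ell_{T\varphi}(w)=\ell_T(\varphi(w))$.

\subsection{Results on trees}

\begin{enumerate}
\item[(F1)] The nonzero points of $\bar O(g)$ are the nontrivial minimal \emph{very small} trees: those with trivial tripod stabilizers, and with trivial or maximal cyclic arc stabilizers \cite{CL,BF,Ho2}. The subset $\hat O(g)$ is open in $\bar O(g)$.

\item[(F2)] Every $T\in\T(g)$ is the limit of a sequence $U_n\in\hat O(g)$ with $U_n\geq T$ \cite[Theorem 0.3]{Ho1}.

\item[(F3)] Let $\Gamma,\Delta\in\hat O(g)$. The least Lipschitz constant of a map $\Gamma\to\Delta$ compatible with the markings is attained, and equals $\sup_{w\neq1}\ell_\Delta(w)/\ell_\Gamma(w)$. This supremum is attained on a finite set of words which depends only on $\Gamma$. This is a theorem of White, see \cite[Section 3]{FM}.

\item[(F4)] If $\Gamma_n\to\Gamma$ in $\hat O(g)$, then $\ell_{\Gamma_n}(w)/\ell_\Gamma(w)\to1$ uniformly in $w\neq1$ \cite[Section 4]{FM}. For $\epsilon>0$, the set of volume $1$ graphs with no loop shorter than $\epsilon$ is compact modulo $Out(F_g)$.

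\item[(F5)] Let $\pi:\Gamma\to\Delta$ be a $1$-Lipschitz homotopy equivalence, lifted to the universal covers. Then $\pi([p,q])$ lies within distance $\vol(\Gamma)$ of $[\pi(p),\pi(q)]$. This is the bounded cancellation lemma \cite[Lemma 3.1]{BFH}.
\end{enumerate}

\section{Valuations from trees}\label{valuations}

In this section we recall Manon's valuations, realize them by matrices over valued fields, and prove Theorem \ref{mainextension}.

\subsection{The valuation of a graph}

A \emph{connection} $x$ on a marked graph $\Gamma$, over a field $K\supset\C$, assigns a matrix $x_e\in SL_2(K)$ to each oriented edge, with $x_{\bar e}=x_e^{-1}$. Products along loops give a representation of $F_g$ up to conjugacy. So each $f\in R$ has a value $f(x)$, which is a polynomial in the entries of the $x_e$. Given $\ell:E(\Gamma)\to\R_{\geq0}$, assign weight $\ell(e)$ to the entries of $x_e$. Let $v_{\Gamma,\ell}(f)$ be the least weighted degree of a polynomial which represents $f$.

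\begin{theorem}[Manon {\cite[Sections 5 and 6]{Ma}}]\label{manon}
\leavevmode
\begin{enumerate}
\item Each $v_{\Gamma,\ell}$ is a valuation, and $v_{\Gamma,\ell}(\tau_w)$ is the length $\ell(w)$ of the reduced loop of $w$. The valuations with $\ell>0$ define the embedding $\Sigma:\hat O(g)\to\X^{an}$.
\item Given $f$ and $\Gamma$, there is an expression $f=\sum b_j\tau_{W_j}$ such that $v_{\Gamma,\ell}(f)=\max_j\ell(W_j)$ for all $\ell\geq0$.
\item If $\Gamma$ is trivalent, $\ell>0$, and the $W_j$ have distinct crossing vectors, then $v_{\Gamma,\ell}(\sum b_j\tau_{W_j})=\max_j\ell(W_j)$ for all $b_j\in\C^*$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) restate the following triangularity from \cite[Section 6]{Ma}. For trivalent $\Gamma$, the ring $R$ has a basis of spin diagrams $\Phi_a$, indexed by the crossing vectors $a$, and $v_{\Gamma,\ell}(\sum b_a\Phi_a)=\max\{\ell\cdot a\mid b_a\neq0\}$. If $W$ has crossing vector $a$, then $\tau_W$ is a nonzero multiple of $\Phi_a$ plus a combination of the $\Phi_{a'}$ with $a'\leq a$, $a'\neq a$. Any other graph is treated as a trivalent graph with some edges of length $0$.

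By parts (1) and (2), $v_{\Gamma,\ell}$ is given by formula \eqref{formula}, and $v_{\Gamma,\ell}(f)$ is a convex function of $\ell$ for $f\neq0$. The next lemma is immediate from \eqref{formula}.

\begin{lemma}\label{basic}
Let $T\in\bar O(g)$ and $0\neq f\in R$.
\begin{enumerate}
\item If $v\in\X^{an}$ and $\ell_v\leq\ell_T$, then $v(f)\leq v_T(f)$.
\item The function $T\mapsto v_T(f)$ is nonnegative, order preserving, homogeneous of degree one, and upper semicontinuous. It satisfies $v_{T\varphi}(f)=v_T(\varphi f)$.
\end{enumerate}
\end{lemma}

\subsection{Connections over valued fields}

By a \emph{valued field} we mean an algebraically closed field $K\supset\C$ with a surjective valuation $\deg:K\to\R\cup\{-\infty\}$ which vanishes on $\C^*$, in the sign convention of the introduction. Every extension of $\C$ with a real valuation trivial on $\C^*$ embeds in a valued field. Let $\OK=\{\deg\leq0\}$. Since $\OK^*$ is divisible, we can fix a homomorphism $r\mapsto\varpi^r$ from $\R$ to $K^*$ with $\deg\varpi^r=r$.

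Let $\|A\|$ be the largest degree of an entry of a matrix $A$. Then $\|AB\|\leq\|A\|+\|B\|$, and $\|A^{-1}\|=\|A\|\geq0$ on $SL_2(K)$. The space $\mathbb H=SL_2(K)/SL_2(\OK)$ with distance $\|A^{-1}B\|$ is an $\R$-tree. We denote its base point by $o$. A matrix $A$ has translation length $\max\{0,\deg\tr A\}$ on $\mathbb H$ (see \cite{MS}, where the metric is twice ours).

A connection $x$ over $K$ gives a point $f\mapsto\deg f(x)$ of $\X^{an}$, whose length function we call $\ell_x$. For a family $k=(k_d)$ in $SL_2(K)$ indexed by the oriented edges, define a new connection by
\[
(k\cdot x)_e=k_e\,x_e\,k_{\bar e}^{-1}.
\]
The matrices $k_d$ at a vertex need not agree, so this operation changes the character.

\begin{lemma}\label{generic}
Let $x$ be a connection over a valued field, and let $\ell(e)=\|x_e\|$. Then $v_{\Gamma,\ell}(f)$ is the maximum of $\deg f(k\cdot x)$ over all families $k$ in $SL_2(\OK)$.
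\end{lemma}

\begin{proof}
We have $\|(k\cdot x)_e\|=\ell(e)$, so $\deg f(k\cdot x)\leq v_{\Gamma,\ell}(f)$. For the converse, orient each edge, and represent $f\neq0$ by a polynomial $P$ of least weighted degree. Let $Y$ be the variety with equations $\det X_e=0$ for $\ell(e)>0$, and $\det X_e=1$ for $\ell(e)=0$. These equations generate a homogeneous prime ideal. If the top form of $P$ belonged to it, we could lower the degree of $P$ using the relations $\det X_e=1$. So the top form is nonzero at some point of $Y$ where every $X_e$ is nonzero.

Every complex matrix of rank one has the form $h\diag(1,0)h'$ with $h,h'\in SL_2(\C)$. Hence, for suitable $h_e,h'_e\in SL_2(\C)$, the connection $x'_e=h_e\diag(\varpi^{\ell(e)},\varpi^{-\ell(e)})h'_e$ has $\deg f(x')=v_{\Gamma,\ell}(f)$. By the Cartan decomposition, $x'=k\cdot x$ for a family $k$ in $SL_2(\OK)$.
\end{proof}

\subsection{Proof of Theorem \ref{mainextension}}

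Let $T\in\bar O(g)$, and choose graphs $S_n\to T$. For $f\neq0$, the sequence $v_{S_n}(f)$ is nonnegative and bounded by Lemma \ref{basic}. The limit of $v_{S_n}$ along a nonprincipal ultrafilter is a nonnegative valuation with length function $\ell_T$.

Conversely, let $v$ be a nonnegative valuation, and embed $(R,v)$ in a valued field $K$. The quotient map $SL_2(K)^g\to\X(K)$ is onto, so there is a representation $\rho:F_g\to SL_2(K)$ with $\tr\rho(w)=\tau_w$. It acts on $\mathbb H$ with length function $\ell_v$. For $w\neq1$ the function $\tau_w$ is not constant, so
\begin{equation}\label{notpm2}
\deg(\tau_w-2)\geq0,\qquad\deg(\tau_w+2)\geq0.
\end{equation}

Suppose that $w\neq1$ fixes a point, which we may take to be $o$. By \eqref{notpm2}, the reduction of $\rho(w)\in SL_2(\OK)$ to the residue field has distinct eigenvalues. So the fixed set of $w$ is exactly the line in $\mathbb H$ joining the two eigendirections of $\rho(w)$. The same applies to each nontrivial power of $w$, with the same line. Thus tripod stabilizers are trivial, and arc stabilizers are closed under taking roots.

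If $w$ and $w'$ fix an arc starting at $o$, their reductions have a common eigenvector. Then $\deg(\tau_{[w,w']}-2)<0$, and $[w,w']=1$ by \eqref{notpm2}. So arc stabilizers are cyclic. Either $\ell_v=0$, or the minimal invariant subtree of $\mathbb H$ is very small. By (F1), $\ell_v\in\bar O(g)$, and part (1) is proved.

Now let $T\in\T(g)$, and take $U_n$ as in (F2). By Lemma \ref{basic}(2), $v_{U_n}(f)\geq v_T(f)$ and $\limsup v_{U_n}(f)\leq v_T(f)$. Hence
\begin{equation}\label{fromabove}
v_T(f)=\lim_{n\to\infty}v_{U_n}(f)\qquad\text{for all }f\in R.
\end{equation}
So $v_T$ is a nonnegative valuation with $v_T(\tau_w)=\ell_T(w)$. The remaining claims of part (2) follow from this and Lemma \ref{basic}. \qed

\section{Perturbed connections and a Harnack inequality}\label{tools}

In this section we prove the two estimates behind Theorem \ref{maincontinuity}. The first says that the valuation of a graph $\Delta\leq\Gamma$ dominates a ball of connections on $\Gamma$, whose radius does not depend on $\Delta$. The second controls what is lost on passing from the unit ball to such a ball.

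\subsection{A ball of connections}

\begin{proposition}\label{ball}
Let $(\Gamma,\ell)$ and $\Delta$ be points of $\hat O(g)$ with $\Delta\leq\Gamma$, and put $B=4\vol(\Gamma)$. Over any valued field there is a connection $x$ on $\Gamma$ such that:
\begin{enumerate}
\item $\|x_e\|\leq\ell(e)$ for all $e$, and $\ell_x=\ell_\Delta$;
\item $\deg f(k\cdot x)\leq v_\Delta(f)$ for all $f\in R$, whenever $\|k_d-I\|\leq-B$ for all $d$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (F3) there is a $1$-Lipschitz map $\pi:\Gamma\to\Delta$ compatible with the markings. We may assume that it sends each edge at constant speed to a reduced path or a point. It is onto, so $\vol(\Delta)\leq\vol(\Gamma)$. Subdivide $\Delta$ at the images of the vertices of $\Gamma$. Then subdivide $\Gamma$ to a graph $\hat\Gamma$, each edge of which maps to an edge or a vertex.

For the oriented edges $d$ of $\Delta$, choose matrices $h_d\in SL_2(\C)$ with pairwise independent first columns. For one orientation of each edge $e$ of $\Delta$, of length $r$, put
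\[
y_e=h_e\begin{pmatrix}0&\varpi^{r}\\-\varpi^{-r}&0\end{pmatrix}h_{\bar e}^{-1}.
\]
In either orientation, the leading coefficient of $y_d$ is $\pm h_dE_{12}h_{\bar d}^{-1}$. The product of these coefficients along a reduced path is nonzero. So the product of the $y_d$ along a reduced path has norm equal to the length of the path, and $\ell_y=\ell_\Delta$. Pull $y$ back along $\pi$ to a connection $\hat x$ on $\hat\Gamma$, and multiply along the subdivided edges to get $x$. This gives (1).

Let $k$ be as in (2). Let $\hat x'$ be the connection on $\hat\Gamma$ obtained from $\hat x$ by inserting $k_e$ at the start and $k_{\bar e}^{-1}$ at the end of each edge $e$ of $\Gamma$. It has the same character as $k\cdot x$. Choose a vertex $\sigma(p)$ of $\hat\Gamma$ over each vertex $p$ of $\Delta$. For an edge $e$ of $\Delta$ from $p$ to $q$, let $\sigma(e)$ be the reduced path from $\sigma(p)$ to $\sigma(q)$ whose image is homotopic to $e$ relative to its endpoints. Then $\sigma$ is a homotopy inverse of $\pi$. So the connection $y'_e=\hat x'(\sigma(e))$ on $\Delta$ also has the same character as $k\cdot x$.

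The product of $\hat x$ along $\sigma(e)$ is $y_e$. Moving the inserted matrices to the left, we get
\[
y'_e=\Big(\prod_iP_i\,k_{d_i}^{\pm1}P_i^{-1}\Big)y_e,
\]
where each $P_i$ is the product of $\hat x$ along an initial part of $\sigma(e)$. By (F5), the image of $\sigma(e)$ in the universal cover of $\Delta$ stays within $\vol(\Gamma)$ of a lift of $e$. The length of $e$ is at most $\vol(\Gamma)$, so $\|P_i\|\leq2\vol(\Gamma)$. Therefore
\[
\|P_i(k_{d_i}^{\pm1}-I)P_i^{-1}\|\leq4\vol(\Gamma)-B=0,
\]
and every factor in the parentheses lies in $SL_2(\OK)$. It follows that $\|y'_e\|=\|y_e\|$, and so $\ell_{k\cdot x}=\ell_{y'}\leq\ell_\Delta$. Lemma \ref{basic}(1) gives (2).
\end{proof}

\subsection{A Harnack inequality on the tree of discs}

Let $K$ be a valued field. For $a\in K$ and $r\in\R$, let $\zeta_{a,r}$ be the valuation on $K[z]$ which extends $\deg$ and satisfies
\[
\zeta_{a,r}(z-b)=\max\{r,\deg(a-b)\}.
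\]
These valuations form an $\R$-tree $\mathbb D$, in which each $r\mapsto\zeta_{a,r}$ is a unit speed line. Every point of $K\cup\{\infty\}$ defines an end of $\mathbb D$. For a nonzero polynomial $P$ of degree at most $q$, the function $\zeta\mapsto\zeta(P)$ is $q$-Lipschitz.

\begin{lemma}\label{harnack}
Let $\psi(\zeta)=C+\sum_{b\in K}\beta_b\,\zeta(z-b)$ be a finite sum with real coefficients, where at most $q$ of the $\beta_b$ are negative. Let $s>0$, and suppose that $\psi\leq0$ on the $s$-neighborhood of a segment $[\zeta,\zeta']$ of length $B$. Then
\[
|\psi(\zeta')|\leq e^{(q+1)B/s}\,|\psi(\zeta)|.
\]
\end{lemma}

\begin{proof}
Put $\beta_\infty=-\sum_{b\in K}\beta_b$, and let $Z\subset K\cup\{\infty\}$ be the set of $b$ with $\beta_b<0$. Then $|Z|\leq q+1$. Identify a direction $u$ at a point of $\mathbb D$ with the set of those ends in $K\cup\{\infty\}$ to which it leads. The slope of $\psi$ in the direction $u$ is $-\sum_{b\in u}\beta_b$. So the slopes at a point add up to zero, and a direction which misses $Z$ has slope at most $0$.

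Suppose that $\psi$ has slope $-\delta<0$ in some direction at a point $\xi\in[\zeta,\zeta']$. Call a direction $u$ \emph{steep} if it meets $Z$ and has slope at least $\delta|u\cap Z|/(q+1)$. The positive slopes at $\xi$ add up to at least $\delta$, so some direction at $\xi$ is steep. Move in this direction towards a point of $Z$. The slope stays constant until the ends ahead of us with $\beta_b\neq0$ separate into several directions. The slopes of these directions add up to the previous slope, so one of them is again steep.

Continuing for a distance $s$, we find that $\psi(\xi)+s\delta/(q+1)\leq0$. Thus, along $[\zeta,\zeta']$, the piecewise linear function $|\psi|$ has derivative at most $(q+1)|\psi|/s$. Integrating proves the lemma.
\end{proof}

\section{Continuity at recurrent ergodic trees}\label{continuity}

In this section we prove Theorem \ref{maincontinuity} and Corollary \ref{maindynamics}. Fix $T\in\mathcal R(g)$ and $0\neq f\in R$, and put $v_0=v_T(f)$. The main step is the following statement, whose proof occupies the next four subsections.

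\begin{proposition}\label{lower}
If $S_n\in\hat O(g)$ and $S_n\to T$, then $\liminf v_{S_n}(f)\geq v_0$.
\end{proposition}

\subsection{Reduction to a fixed graph}

We may assume that $v_{S_n}(f)$ converges, and then pass to subsequences freely. Let $U_n$ be as in the definition of recurrence. By (F4), after passing to a subsequence and changing the length functions by factors which tend uniformly to $1$, we may assume that
\[
U_n=c_n\Gamma\varphi_n,\qquad U_n\geq T,\qquad U_n\to T.
\]
Here $(\Gamma,\ell)\in\hat O(g)$ is fixed, $c_n>0$, and $\varphi_n\in Aut(F_g)$.

By the finiteness statement in (F3), for each $n$ we have $S_j\leq(1+1/n)U_n$ for all large $j$. After passing to a subsequence of the $S_j$ and rescaling by factors which tend to $1$, we may assume that $S_n\leq U_n$. Write $S_n=c_n\Delta_n\varphi_n$ and $f_n=\varphi_nf$. Then
\[
\Delta_n\leq\Gamma,\qquad v_{S_n}(f)=c_nv_{\Delta_n}(f_n).
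\]
Let $x_n$ be the connection on $\Gamma$ which Proposition \ref{ball} attaches to $\Delta_n$, over a valued field $K$. Put $B=4\vol(\Gamma)$ and $\eta_0=\frac18\min_e\ell(e)$.

\subsection{Limiting turn weights}

The next lemma is the only place where ergodicity is used.

\begin{lemma}\label{weights}
After passing to a subsequence, there is a vector $\mu=(\mu_\theta)\geq0$ such that $c_nm(\varphi_n(w))\to\ell_T(w)\mu$ for all $w\in F_g$. It satisfies
\begin{equation}\label{mass}
\sum_{\theta=\{d,d'\}}\mu_\theta\,\frac{\ell(d)+\ell(d')}2=1,
\end{equation}
and $\mu=\sum_i\alpha_im(\gamma_i)$ for finitely many reduced loops $\gamma_i$ and numbers $\alpha_i>0$.
\end{lemma}

\begin{proof}
For a turn $\theta$, let $\Gamma^\theta\in\hat O(g)$ be obtained by identifying the initial segments of length $\eta_0$ of its two edges. Then $\ell_{\Gamma^\theta}=\ell_\Gamma-2\eta_0m_\theta$. Since $c_n\Gamma^\theta\varphi_n\leq U_n$, a subsequence of these graphs converges to a point of $\bar O(g)$ which is at most $T$. By ergodicity, this point is a multiple of $T$. Doing this for each $\theta$ gives $\mu$. Equation \eqref{mass} follows from $U_n\to T\neq0$.

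Every vector $m(w)$, and hence $\mu$, satisfies the equations $\sum_{\theta\ni e}m_\theta=\sum_{\theta\ni\bar e}m_\theta$. The cone of nonnegative solutions is generated by integer solutions. Given an integer solution, draw $m_\theta$ arcs through each turn and join their ends along the edges. This produces a collection of reduced loops with the given turn counts.
\end{proof}

Call a turn $\theta$ \emph{used} if $\mu_\theta>0$. The loops $\gamma_i$ cross only used turns. For $\eta\geq0$, let $\Omega(\eta)$ be the class of connections $x$ on $\Gamma$, over arbitrary valued fields, such that
\begin{align*}
\|x_e\|&\leq\ell(e)+\eta&&\text{for every edge }e,\\
\|x_d^{-1}x_{d'}\|&\geq\ell(d)+\ell(d')-2\eta&&\text{for every used turn }\{d,d'\}.
\end{align*}

\begin{lemma}\label{inomega}
We have $x_n\in\Omega(\eta_n)$ for a sequence $\eta_n\to0$.
\end{lemma}

\begin{proof}
The loop of $w^2$ can be cut into paths of two edges in two ways. Averaging the two resulting bounds gives, for any connection $x$,
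\[
\ell_x(w)\leq\frac12\sum_{\theta=\{d,d'\}}m_\theta(w)\|x_d^{-1}x_{d'}\|.
\]
Apply this to $x_n$ and $\varphi_n(w)$, where $\ell_T(w)>0$. Since $c_n\ell_{x_n}(\varphi_n(w))=\ell_{S_n}(w)\to\ell_T(w)$, we get
\[
\liminf_{n\to\infty}\ \frac12\sum_{\theta=\{d,d'\}}\mu_\theta\|x_{n,d}^{-1}x_{n,d'}\|\geq1.
\]
On the other hand $\|x_{n,e}\|\leq\ell(e)$, so each norm in this sum is at most $\ell(d)+\ell(d')$. By \eqref{mass}, it tends to $\ell(d)+\ell(d')$ for every used turn.
\end{proof}

\subsection{A harmonic upper bound}

For $x\in\Omega(\eta_0)$, put
\[
G(x)=\sum_i\alpha_i\deg\tau_{\gamma_i}(x).
\]
This function involves finitely many traces, and they do not depend on $n$.

\begin{lemma}\label{upper}
There is a constant $C$ such that $|G-1|\leq C\eta$ on $\Omega(\eta)$ for all $\eta\leq\eta_0$. There are also numbers $\epsilon_n\to0$ such that
\[
\psi_n(x):=c_n\deg f_n(x)-v_0G(x)-\epsilon_n\leq0\qquad\text{for all }x\in\Omega(\eta_0).
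\]
\end{lemma}

\begin{proof}
Let $x\in\Omega(\eta)$ with $\eta\leq\eta_0$. For a turn $\theta=\{d,d'\}$, put $\kappa_\theta=\|x_d\|+\|x_{d'}\|-\|x_d^{-1}x_{d'}\|$. If $\theta$ is used, then
\begin{equation}\label{small}
0\leq\kappa_\theta\leq4\eta,\qquad\|x_d\|\geq\ell(d)-3\eta\geq5\eta_0.
\end{equation}
Define a linear form on turn vectors by
\[
L_x(m)=\sum_{\theta=\{d,d'\}}m_\theta\,\frac{\|x_d\|+\|x_{d'}\|}2-\sum_{\theta\text{ used}}m_\theta\kappa_\theta.
\]
Its coefficients are nonnegative, and are bounded independently of $x$.

Repeating the loop $e_1\cdots e_k$ of $w$ gives a periodic broken geodesic in $\mathbb H$ through the points $x_{e_1}\cdots x_{e_i}o$. At a turn $\theta$, two consecutive segments overlap along a length $\kappa_\theta/2$. By \eqref{small}, the overlaps at used turns are disjoint from each other. Deleting them leaves a periodic path whose period has length $L_x(m(w))$, so
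\begin{equation}\label{linear}
\deg\tau_w(x)\leq\ell_x(w)\leq L_x(m(w)).
\end{equation}
If $w\neq1$ crosses only used turns, the remaining path is a geodesic with positive period, and both inequalities are equalities. Applying this to the $\gamma_i$ gives $G(x)=L_x(\mu)$. The first claim now follows from \eqref{mass} and \eqref{small}.

Given $\epsilon>0$, write $f=\sum b_j\tau_{W_j}$ with $\ell_T(W_j)\leq v_0+\epsilon$ for all $j$. By \eqref{linear} and Lemma \ref{weights},
\[
c_n\deg f_n(x)\leq\max_jL_x\big(c_nm(\varphi_n(W_j))\big)\leq(v_0+\epsilon)G(x)+o(1),
\]
uniformly for $x\in\Omega(\eta_0)$. Since $G$ is bounded and $\epsilon$ is arbitrary, the second claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}

For each oriented edge $d$ of $\Gamma$ introduce four variables, and put
\[
k_d(z)=\begin{pmatrix}1&0\\z_{d,1}&1\end{pmatrix}\begin{pmatrix}1&z_{d,2}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\z_{d,3}&1\end{pmatrix}\begin{pmatrix}1&z_{d,4}\\0&1\end{pmatrix}.
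\]
Since $\OK$ is a local ring, these products cover $SL_2(\OK)$ as the variables range over $\OK$. Number the variables $z_1,\ldots,z_N$. For $r\in[-B,0]^N$, consider the Gauss valuation on $K[z]$:
\begin{equation}\label{gauss}
\deg_rP=\max\{\deg P(z)\mid z\in K^N,\ \deg z_i\leq r_i\text{ for all }i\}.
\end{equation}
Let $x_n[r]$ be the connection $k(z)\cdot x_n$, regarded over a valued field containing $(K[z],\deg_r)$. Its edge matrices have the same norms as those of $x_n$. Setting $z=0$ shows that its norms $\|x_d^{-1}x_{d'}\|$ are at least those of $x_n$. So $x_n[r]\in\Omega(\eta_n)$, and $G(x_n[r])\to1$ uniformly in $r$.

We first show that $\psi_n(x_n[0])\to0$. Let $\ell_n(e)=\|x_{n,e}\|$, and put
\[
U'_n=c_n(\Gamma,\ell_n)\varphi_n,\qquad U''_n=c_n(\Gamma,2\ell-\ell_n)\varphi_n.
\]
Since $S_n\leq U'_n\leq U_n$, both $U'_n$ and $U''_n$ tend to $T$. By Lemma \ref{generic} and the convexity noted after Theorem \ref{manon},
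\[
c_n\deg f_n(x_n[0])=v_{U'_n}(f)\geq2v_{U_n}(f)-v_{U''_n}(f)\geq v_0-o(1).
\]
The last inequality is Lemma \ref{basic}(2). As $\psi_n\leq0$, we get $\psi_n(x_n[0])\to0$. We also see that the polynomial $f_n(k(z)\cdot x_n)$ is nonzero.

Now we lower the coordinates of $r$ from $0$ to $-B$, one at a time. Let $s=\eta_0/2$, and take $n$ so large that $\eta_n\leq s$. Let $q$ be the total number of edges in the loops $\gamma_i$. Fix an index $j$, and fix the $r_i$ with $i\neq j$. Embed $K[z_i\mid i\neq j]$, with its Gauss valuation, in a valued field $K'$. Let $\mathbb D$ be the tree of discs of $K'[z_j]$. Each $\zeta\in\mathbb D$ makes $k(z)\cdot x_n$ a connection over a valued field, and $\zeta_{0,r_j}$ gives $x_n[r]$.

The entries of an edge matrix have degree at most $1$ in $z_j$. So $\|x_e\|$ is a $1$-Lipschitz function on $\mathbb D$, and $\|x_d^{-1}x_{d'}\|$ is $2$-Lipschitz. It follows that each $\zeta$ within distance $s$ of the segment $[\zeta_{0,0},\zeta_{0,-B}]$ gives a connection in $\Omega(\eta_n+s)\subset\Omega(\eta_0)$, where $\psi_n\leq0$. The traces $\tau_{\gamma_i}$ are nonzero polynomials in $z_j$, with at most $q$ roots in all. Factoring these polynomials and $f_n$ over $K'$ puts $\psi_n$ in the form required by Lemma \ref{harnack}.

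Applying that lemma for $j=1,\ldots,N$ in turn, we obtain
\[
\big|\psi_n(x_n[-B,\ldots,-B])\big|\leq e^{N(q+1)B/s}\,\big|\psi_n(x_n[0])\big|.
\]
None of $N$, $q$, $B$, $s$ depends on $n$, so the left side tends to $0$. If all $\deg z_i\leq-B$, then $\|k_d(z)-I\|\leq-B$ for every $d$. Hence \eqref{gauss} and Proposition \ref{ball}(2) give
\[
v_{S_n}(f)=c_nv_{\Delta_n}(f_n)\geq c_n\deg f_n(x_n[-B,\ldots,-B])\longrightarrow v_0.
\]
This proves Proposition \ref{lower}. \qed

\subsection{Proof of Theorem \ref{maincontinuity}}

Let $T_n\to T$ in $\T(g)$, with $T\in\mathcal R(g)$, and let $f\neq0$. By \eqref{fromabove}, we can choose graphs $S_n\to T$ with $v_{S_n}(f)-v_{T_n}(f)\to0$. Proposition \ref{lower} and upper semicontinuity give $v_{T_n}(f)\to v_T(f)$. At points of the open set $\hat O(g)$, continuity is Manon's theorem. The inverse of $\Sigma$ is a restriction of the continuous map $v\mapsto\ell_v$, so $\Sigma$ is an embedding on $\hat O(g)\cup\mathcal R(g)$. \qed

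\subsection{Proof of Corollary \ref{maindynamics}}

By \cite{BH}, $\varphi$ is represented by a $\lambda$-Lipschitz train track map on some $U\in\hat O(g)$. The graphs $\lambda^{-n}U\varphi^n$ decrease to $T_+$. This tree is nonzero, has trivial arc stabilizers, and satisfies $T_+\varphi=\lambda T_+$ (see \cite{BFH,LL}). So $T_+$ is recurrent, and $v_{T_+}(\varphi f)=\lambda v_{T_+}(f)$. Likewise $T_-\varphi^{-1}=\lambda_-T_-$ with $\lambda_->1$.

Levitt and Lustig \cite{LL} prove that if $T\in\bar O(g)$ is not a multiple of $T_-$, then $c_nT\varphi^n\to T_+$ for suitable $c_n>0$. Suppose that $T'\leq T_+$ is not a multiple of $T_+$. Their theorem for $\varphi^{-1}$ gives $c'_nT'\varphi^{-n}\to T_-$. Comparing consecutive terms shows that $c'_n/c'_{n+1}\to\lambda_-$, so $c'_n\to0$. But $T'\varphi^{-n}\leq\lambda^{-n}T_+$ also tends to $0$, which contradicts $T_-\neq0$. Hence $T_+$ is ergodic. The last claim follows from the theorem of Levitt and Lustig and the continuity of $\Sigma$ at $T_+$. \qed

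\section{The full closure of outer space}\label{closure}

In this section we prove Theorem \ref{mainclosure}. We start with the counterexamples in rank at least three, and then treat rank two.

\subsection{Rank at least three}

Let $a,b,t$ be three members of a basis of $F_g$, and let $A$ be the subgroup generated by all the basis elements other than $t$. Let $\Gamma_g$ be the rose on this basis, with petals of length $1$. A cyclically reduced word which is not in $A$ is conjugate to a cyclically reduced word $t^{\epsilon_1}h_1\cdots t^{\epsilon_k}h_k$, with $h_i\in A$ and $\epsilon_i=\pm1$. We call its $k$ cyclic subwords $t^{\epsilon_i}h_it^{\epsilon_{i+1}}$ its \emph{syllables}. Let $T\in\T(g)$ be the Bass--Serre tree of the HNN splitting of $F_g$ with vertex group $A$, trivial edge group and stable letter $t$. Then $\ell_T(w)$ is the number of syllables of $w$.

We use the same letters for generators and their matrices, and put
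\[
f=\tau_{abt}-\tau_{bat}=\tr(Jt),\qquad J=ab-ba.
\]
The Cayley--Hamilton identity gives $aJa=J$ and $bJb=J$. So if $u$ is a positive word in $a$ and $b$, and $\tilde u$ is $u$ read backwards, then $\tilde uJu=J$. It follows that $f$ is invariant under the automorphism $\varphi_u$ which fixes $A$ and sends $t$ to $ut\tilde u$.

\begin{proposition}\label{nosection}
There are sequences $S_n$, $S'_n$ in $\hat O(g)$, both tending to $T$, such that for all $v\in\X^{an}$,
\[
\ell_v=\ell_{S_n}\ \Rightarrow\ v(f)\leq\frac3{2n},\qquad\qquad\ell_v=\ell_{S'_n}\ \Rightarrow\ v(f)=1+\frac3n.
\]
\end{proposition}

\begin{proof}
Let $\xi$ be an infinite positive word in $a$ and $b$ which is not eventually periodic, and let $u_n$ be its prefix of length $n$. The words $\tilde u_n^{-1}$ are the prefixes of the word $\xi'$ obtained by inverting each letter of $\xi$. The ends $\xi,\xi'\in\partial A$ have trivial stabilizers and lie in different $A$-orbits. Hence, for fixed $h\in A$, the elements $\tilde u_nhu_n$ and $u_n^{-1}h\tilde u_n^{-1}$ have word length $2n+O(1)$. If $h\neq1$, so do $u_n^{-1}hu_n$ and $\tilde u_nh\tilde u_n^{-1}$.

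Thus each syllable of $w$ contributes $2n+O(1)$ to the length of $\varphi_{u_n}(w)$, and the graphs $S_n=\frac1{2n}\Gamma_g\varphi_{u_n}$ tend to $T$. By the invariance of $f$, we have $v_{S_n}(f)=\frac1{2n}v_{\Gamma_g}(f)\leq\frac3{2n}$. Lemma \ref{basic}(1) gives the first implication.

Now replace $t$ by $t'=at$ in the basis. Let $S'_n$ be the rose on the new basis in which $t'$ has length $1$ and the other petals have length $1/n$. Then $S'_n\to T$. The words $abt=aba^{-1}t'$ and $bat=bt'$ have lengths $1+3/n$ and $1+1/n$. These are positive and distinct, which gives the second implication.
\end{proof}

\begin{proposition}\label{notvaluation}
The graphs $\frac1n\Gamma_g\varphi_{a^n}$ converge to a tree $T'\in\bar O(g)$, and $v_{T'}$ is not a valuation.
\end{proposition}

\begin{proof}
Call a syllable \emph{short} if it has the form $t^\epsilon a^it^{-\epsilon}$. Under $\varphi_{a^n}$, a short syllable contributes $O(1)$ to the length, and any other syllable contributes $2n+O(1)$. So the limit $T'$ exists, and $\ell_{T'}(w)$ is twice the number of syllables of $w$ which are not short. From $t+t^{-1}=\tau_tI$ we get the identity
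\[
\tau_t\,f=\tau_{btat^{-1}}-\tau_{bt^{-1}at},
\]
so $v_{T'}(\tau_tf)\leq2$. By Theorem \ref{mainextension}(1) and Lemma \ref{basic}(1), $v_{T'}(\tau_t)\geq\ell_{T'}(t)=2$. It remains to show that $v_{T'}(f)>0$.

Send $A$ into $SL_2(\C)$, with $a\mapsto\diag(2,1/2)$ and $b_{21}\neq0$. Send $t$ to $Dt_0D^{-1}$, where $D=\diag(\varpi,\varpi^{-1})$, and $t_0\in SL_2(\C)$ has nonzero upper right entry. Let $v\in\X^{an}$ be the resulting point. For $h\in A$ we have $\|D^{-1}hD\|\leq2$, and this norm is $0$ when $h$ is a power of $a$. Hence $\ell_v\leq\ell_{T'}$. Since $J_{21}\neq0$, we have $v(f)=2$, and so $v_{T'}(f)\geq2$.
\end{proof}

Propositions \ref{nosection} and \ref{notvaluation} prove Theorem \ref{mainclosure}(2).

\subsection{Rank two}

Identify $F_2$ with the fundamental group of a once punctured torus. We use some classical facts, see \cite{Go}. The group $Out(F_2)$ is isomorphic to $GL_2(\Z)$ through its action on homology, and all of its elements are induced by homeomorphisms. For any basis $a,c$ of $F_2$, the ring $R$ is the polynomial ring in $\tau_a,\tau_c,\tau_{ac}$, and the trace of the peripheral curve is
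\begin{equation}\label{fricke}
\tau_\partial=\tau_{[a,c]}=\tau_a^2+\tau_c^2+\tau_{ac}^2-\tau_a\tau_c\tau_{ac}-2.
\end{equation}

A \emph{multicurve} $W=(P,j)$ consists of $j\geq0$ peripheral curves, together with parallel copies of one nonperipheral simple curve with total homology class $\pm P$. We allow $P=0$. The functions $\tau_W$ of multicurves form a basis of $R$ \cite{PS}. For $f\neq0$, let $M(f)$ be the set of multicurves which occur in the expansion of $f$. Following \cite{MSi}, call a valuation $v$ \emph{simple} if $v(f)=\max_{W\in M(f)}v(\tau_W)$ for all $f\neq0$. Pointwise limits of simple valuations also satisfy this formula.

A graph in $\hat O(2)$ is a theta graph, a rose, or a barbell. A marked theta graph is dual to an ideal triangulation of the torus. The crossing vector of a multicurve is its vector of normal coordinates, which determines it. By Theorem \ref{manon}(3), the valuations of theta graphs are simple. By continuity, so are those of roses. Barbells need a separate argument, for which we use the next lemma.

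\begin{lemma}\label{conic}
Let $a,c$ be a basis of $F_2$. Every nonnegative valuation $v$ with $v(\tau_c)=v(\tau_\partial)=0$ is simple.
\end{lemma}

\begin{proof}
The valuation $v$ vanishes on the nonzero elements of $\C[\tau_c,\tau_\partial]$. So its extension to the fraction field of $R$ is trivial on $E=\C(\tau_c,\tau_\partial)$. Equation \eqref{fricke} defines a smooth affine conic over $E$ with coordinates $\tau_a,\tau_{ac}$, and $v$ is nonnegative on its coordinate ring. Since $\tau_c^2-4$ is not a square in $E$, this conic has a single closed point at infinity. Therefore $v$ is a nonnegative multiple of the order of pole at this point, and $v$ is determined by $L=v(\tau_a)$.

If $L=0$, then $v$ is trivial, and hence simple. Otherwise, consider the roses on the bases $ac^n,c$, with both petals of length $L/n$. An ultrafilter limit of their valuations is simple and nonnegative, and it takes the values $0,0,L$ on $\tau_c,\tau_\partial,\tau_a$. So it equals $v$.
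\end{proof}

\begin{proposition}\label{ranktwo}
If $S_n\in\hat O(2)$ and $S_n\to T\in\bar O(2)$, then $v_{S_n}(f)\to v_T(f)$ for all $f\in R$.
\end{proposition}

\begin{proof}
Let $f\neq0$. By upper semicontinuity, it suffices to assume that $v_{S_n}(f)$ converges to a number less than $v_T(f)$, and to reach a contradiction.

No fixed expression $f=\sum b_j\tau_{W_j}$ can satisfy $v_{S_n}(f)=\max\ell_{S_n}(W_j)$ for infinitely many $n$, because the limit would then be $\max\ell_T(W_j)\geq v_T(f)$. Apply this to the expressions of Theorem \ref{manon}(2), and to the multicurve expansion of $f$. After passing to a subsequence, the $S_n$ are barbells with pairwise distinct underlying marked graphs. By Theorem \ref{manon}(3), we may also assume that two fixed distinct multicurves $(P,j),(P',j')\in M(f)$ have the same crossing vector in every $S_n$.

Let $a_n,b_n$ be the basis given by the two loops of $S_n$. The bases $[a_n],[b_n]$ of $\Z^2$ are pairwise distinct, even up to signs. Write $P=p[a_n]+q[b_n]$ and $P'=p'[a_n]+q'[b_n]$. The multicurve $(P,j)$ crosses the two loops $|p|+2j$ and $|q|+2j$ times, so
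\[
|p|-|p'|=|q|-|q'|=2(j'-j).
\]
If $pqp'q'<0$, then $|\det(P,P')|=|pq'|+|p'q|>0$. This bounds all four coordinates, and leaves only finitely many possibilities for the basis. So, after changing the signs of $P$ and $P'$, inverting $b_n$ if necessary, and passing to a subsequence, all four coordinates are nonnegative. Then
\[
P-P'=2(j'-j)([a_n]+[b_n]),
\]
and $j\neq j'$ because the multicurves are distinct. Thus $[a_n]+[b_n]$ is the class of a fixed primitive element $c$.

Complete $c$ to a basis $a,c$. Then $[a_n]=\pm[a]+k_n[c]$ with $|k_n|\to\infty$. Since $Out(F_2)=GL_2(\Z)$, the element $c$ is conjugate to $a_nb_n$, and $a^{\pm1}$ is conjugate to $a_n(a_nb_n)^{-k_n}$. Reading lengths in the barbell gives
\[
\ell_{S_n}(a)\geq(|k_n|-1)\,\ell_{S_n}(c),\qquad\ell_{S_n}([a,c])=2\ell_{S_n}(c).
\]
The sequence $\ell_{S_n}(a)$ is bounded, so $\ell_T(c)=\ell_T([a,c])=0$. By Lemma \ref{conic}, an ultrafilter limit $v$ of the $v_{S_n}$ is simple. Hence
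\[
\lim v_{S_n}(f)=v(f)=\max_{W\in M(f)}\ell_T(W)\geq v_T(f),
\]
which is a contradiction.
\end{proof}

By Proposition \ref{ranktwo}, each $v_T$ with $T\in\bar O(2)$ is a limit of valuations of graphs. So it is a valuation with $v_T(\tau_w)=\ell_T(w)$. If $T_n\to T$ in $\bar O(2)$ and $f\neq0$, choose graphs $S_n\to T$ with $v_{S_n}(f)-v_{T_n}(f)\to0$. A second application of Proposition \ref{ranktwo} gives $v_{T_n}(f)\to v_T(f)$. Thus $T\mapsto v_T$ is continuous, with continuous inverse $v\mapsto\ell_v$. This completes the proof of Theorem \ref{mainclosure}.

\end{document}
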